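# The maximal volume of a lattice 3-polytope with interior points in a sublattice

Claude

*Autonomous unpublished manuscript*

Hensley [5] showed that the volume of a lattice polytope with $k\ge1$ interior lattice points is bounded in terms of $k$ and the dimension $d$. Lagarias and Ziegler [8] extended this to the case where only the interior points lying in a sublattice are counted. They also adapted the simplices of Zaks, Perles and Wills [12] to the sublattice $l\mathbb Z^d$, and so obtained the largest known examples. Their upper bound was improved by Pikhurko [10] (see also [1] for $l=1$), but it remains very far from these examples. In the plane the exact maximum was found by Scott [11] for $l=1$ and by Bohnert [4] for $l\ge2$. In this paper we determine it in dimension three, for every proper sublattice of finite index.

A *lattice 3-polytope* is a three-dimensional convex polytope $P\subset\mathbb R^3$ with vertices in $\mathbb Z^3$. Its *normalized volume* $\operatorname{Vol}(P)$ is six times its Euclidean volume.

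**Definition 0.1.** A sublattice $\Lambda\subset\mathbb Z^3$ has *type* $(l,m,n)$ if
$$\mathbb Z^3/\Lambda\cong\mathbb Z/l\oplus\mathbb Z/m\oplus\mathbb Z/n,\qquad n\mid m\mid l,$$
with $l,m,n$ positive. Two pairs $(P,\Lambda)$ and $(P',\Lambda')$ are *equivalent* if an affine automorphism of $\mathbb Z^3$ carries $P$ to $P'$ and $\Lambda$ to $\Lambda'$.

Our results are as follows.

**Theorem 0.1.** *Let $\Lambda$ be a sublattice of type $(l,m,n)$ with $l\ge2$. Let $P$ be a lattice 3-polytope whose interior contains exactly $k\ge1$ points of $\Lambda$. Then*
$$\operatorname{Vol}(P)\le n\,(l+1)^2(lm+m+1)^2\,(k+1).$$
*Equality holds if and only if $(P,\Lambda)$ is equivalent to $(S_k,\ l\mathbb Z\times m\mathbb Z\times n\mathbb Z)$, where*
$$S_k=\operatorname{conv}\bigl(0,\ (l+1)e_1,\ (lm+m+1)e_2,\ (k+1)\,n(l+1)(lm+m+1)e_3\bigr).$$

**Theorem 0.2.** *Let $l\ge2$. If the interior of a lattice 3-polytope $P$ contains exactly $k\ge1$ points of $l\mathbb Z^3$, then*
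$$\operatorname{Vol}(P)\le l\,(l+1)^2(l^2+l+1)^2\,(k+1).$$
*For all $k$ and $l$ this bound is attained, by a polytope which is unique up to equivalence.*

**Theorem 0.3.** *Let $\Lambda$ be a sublattice of index $N\ge2$. If the interior of a lattice 3-polytope $P$ contains exactly $k\ge1$ points of $\Lambda$, then*
$$\operatorname{Vol}(P)\le (N+1)^2(N+2)^2\,(k+1).$$
*This bound is attained by some $P$ if and only if $\mathbb Z^3/\Lambda$ is cyclic.*

The inequality of Theorem 0.1 follows from the propositions of Section 3. Section 4 treats the case of equality and derives Theorems 0.2 and 0.3. The simplices $S_k$ are examined in Section 5.

For the full lattice the formulas above become $36(k+1)$, the bound of the three-dimensional Zaks–Perles–Wills conjecture. That case was settled by classification for $k\le2$ [7, 3], and recently for $k\ge3$ by Liu, Tang, Tao and Zhang [9]. We neither use nor reprove it. For $l\ge2$ and general $k$, the best earlier bound known to us is Pikhurko's, whose degree in $l$ is several hundred. Theorem 0.2 shows that the true degree is 7. The device of slicing along a lattice width direction and integrating with supporting lines is the one used in the plane in [4].

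## 1. Preliminaries

From now on $l\ge2$. It is convenient to change coordinates so that $\Lambda$ becomes $\mathbb Z^3$. Then $P$ has $k\ge1$ interior integer points, and its vertices lie in a lattice $M\supset\mathbb Z^3$ with
$$M/\mathbb Z^3\cong\mathbb Z/l\oplus\mathbb Z/m\oplus\mathbb Z/n .$$
In particular $lM\subset\mathbb Z^3$. Let $V$ be the Euclidean volume of $P$ in the new coordinates, so that $\operatorname{Vol}(P)=6lmnV$. Put
$$D=(l+1)(lm+m+1),\qquad C=\frac{D^2}{6lm}.$$
The inequality to be proved is
$$V\le C(k+1).$$

A *lattice projection* is a linear map $\pi:\mathbb R^3\to\mathbb R^2$ with $\pi(\mathbb Z^3)=\mathbb Z^2$. The group $\pi(M)/\mathbb Z^2$ is a quotient of $M/\mathbb Z^3$ and is generated by two elements. Its invariant factors therefore divide $l$ and $m$, and its order is at most $lm$. Consequently,
$$\text{every triangle with vertices in }\pi(M)\text{ has area at least }\frac1{2lm}.\tag{1}$$

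The *width* of a convex body $K$ with respect to a linear form $u$ is $\max_Ku-\min_Ku$. The *lattice width* of $K$ is the least width with respect to a nonzero integral linear form. We write
$$\psi(x)=\frac{x^2}{2(x-1)}\quad(x>1),\qquad \Psi(x)=\psi\Bigl(1+\frac1{lmx}\Bigr)=\frac{(lmx+1)^2}{2lmx},\qquad w_0=1+\frac1l .$$
The function $\psi$ is convex, and it decreases strictly on $(1,2]$. The function $\Psi$ increases for $x\ge1/(lm)$.

We shall need the following planar results.

**Theorem 1.1.** *Let $K\subset\mathbb R^2$ be a convex body of lattice width $\omega>1$ with $i$ interior integer points.*

*(1) (Bohnert [4, Theorems 1.1 and 1.2].) Suppose $i\ge1$. The area of $K$ is at most $\psi(\omega)(i+1)$ if $\omega\le2$, and at most $2(i+1)+\frac12$ if $\omega>2$.*

*(2) (Hurkens [6], Averkov and Wagner [2].) Suppose $i=0$. Then $\omega\le1+2/\sqrt3$. The area of $K$ is at most $\psi(\omega)$ if $\omega\le2$, and at most*
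$$\frac{3\omega^2}{3\omega+1-\sqrt{1+6\omega-3\omega^2}}$$
*if $\omega>2$.*

The last expression is at most $\omega<9/4$. Also $2(i+1)+\frac12\le\frac94(i+1)$ for $i\ge1$, and $\psi(3/2)=9/4$. This gives the form in which the area bounds will be used.

**Corollary 1.2.** *Let $1<x\le3/2$. A planar convex body of lattice width at least $x$ with $i\ge0$ interior integer points has area at most $\psi(x)(i+1)$.*

Next, let $\varphi$ be a continuous concave function on $[0,w]$, positive on $(0,w)$, and let $0<y<w$. There is a number $\sigma$ such that
$$\varphi(x)\le\varphi(y)\bigl(1+\sigma(x-y)\bigr)\quad\text{on }[0,w].\tag{2}$$
We call it a *relative slope* of $\varphi$ at $y$. Since $\varphi\ge0$, we have $-1/(w-y)\le\sigma\le1/y$. The integral of the right side of (2), or of its square, over any interval is a convex function of $\sigma$. To estimate it, we need only examine the extreme values of $\sigma$.

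**Lemma 1.3.** *Let $d=\min(y,w-y)$ and $p\in\{1,2\}$. Then*
$$\int_0^w\varphi^p\le\frac{w^{p+1}}{(p+1)d^{\,p}}\,\varphi(y)^p .$$
*If $d<w/2$ and equality holds, then $\varphi$ is affine and vanishes at the endpoint nearest to $y$.*

**Proof.** The two extreme values of $\sigma$ give the factors $w^{p+1}/\bigl((p+1)y^p\bigr)$ and $w^{p+1}/\bigl((p+1)(w-y)^p\bigr)$. If these differ, the larger one is attained only at the corresponding extreme value of $\sigma$. Equality then requires equality in (2) throughout. $\Box$

**Lemma 1.4.** *(1) We have $C\ge\frac13(l+2)^2\psi(w_0)\ge12$.*

*(2) If $x>w_0$ and $0<cx\le\frac43\psi(w_0)^2$, then $c\,\Psi(x)<C$.*

*(3) If $w_0\le x\le l+1$, then $\dfrac{x^3}{3(x-1)^2}\Psi(x)\le C$, with equality only for $x=w_0$.*

**Proof.** Since $\psi(w_0)=(l+1)^2/(2l)$, we have
$$C=\frac{(lm+m+1)^2}{3m}\,\psi(w_0)=\frac43\,\psi(w_0)^2\,\frac{\Psi(w_0)}{w_0}.$$
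The first expression increases with $m$, which gives (1). The second gives (2), because $\Psi(x)/x$ decreases strictly.

For $c=x^3/\bigl(3(x-1)^2\bigr)$ we have $cx=\frac43\psi(x)^2$. As $\psi$ is convex and $\psi(l+1)=\psi(w_0)$, (3) follows. $\Box$

## 2. Slices and projections

Let $w$ be the lattice width of $P$, and fix an integral linear form $\eta$ which attains it. The *height* $y=\eta-\min_P\eta$ ranges over $[0,w]$ on $P$. Let $A(y)$ be the area of the section of $P$ at height $y$, measured with respect to the lattice $\mathbb Z^3\cap\ker\eta$. Then $V=\int_0^wA(y)\,dy$, and $\sqrt A$ is concave by the Brunn–Minkowski theorem.

The planes on which $\eta$ is an integer and which meet the interior of $P$ have heights $y_1<\dots<y_t$, where $t\ge1$ and $y_{j+1}=y_j+1$. Put $\theta=y_1$ and $\theta'=w-y_t$. Since $lM\subset\mathbb Z^3$,
$$w=t-1+\theta+\theta',\qquad \theta,\theta'\in\Bigl\{\frac1l,\frac2l,\dots,1\Bigr\}.$$

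Let $P_j$ be the section at height $y_j$. We denote its area by $A_j$, its lattice width by $\omega_j$, and the number of integer points in its relative interior by $k_j$. Thus $\sum k_j=k$. We also put $d_j=\min(y_j,w-y_j)$, and we fix a relative slope $\sigma_j$ of $\sqrt A$ at $y_j$.

Choose an integral form $u_j$ which attains the lattice width of $P_j$ and for which $(u_j,\eta)$ is a lattice projection. Let $Q_j$ be the image of $P$ under this projection. Its horizontal chord at height $y_j$ has length $\omega_j$. Like every lattice projection of $P$, it has lattice width at least $w$.

The first lemma is the chord estimate of [4, §2] applied to $Q_j$. We include a short proof.

**Lemma 2.1.** *We have $\omega_j\ge d_j$. In particular $A_j\le\psi(w_0)(k_j+1)$ for $1<j<t$.*

**Proof.** Take supporting lines of $Q_j$ at the two ends of its chord at height $y_j$. Together with the lines $y=0$ and $y=w$ they bound a trapezoid containing $Q_j$. Let $b,b'\ge0$ be the lengths of its horizontal sides.

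After adding an integer multiple of $\eta$ to $u_j$, the values of $u_j$ at the midpoints of these sides differ by some $\delta\le w/2$. The width of the trapezoid with respect to $u_j$ is
$$\max\Bigl\{b,\ b',\ \frac{b+b'}2+\delta\Bigr\}.$$
It is at least $w$, so $b+b'\ge w$. Hence $\omega_j=(1-y_j/w)b+(y_j/w)b'\ge d_j$.

If $1<j<t$, then $d_j\ge w_0$, and Corollary 1.2 applies. $\Box$

**Lemma 2.2.** *If $k_j\ge1$ or $\omega_j>1$, then*
$$A_j\le\Psi(w)(k_j+1).$$
*Suppose that equality holds and that $s=1/(lmw)<1/2$. Then, after changing the sign of $u_j$ and adding an integer if necessary:*

- *$P_j$ is a triangle with a vertex on $u_j=s$ and the opposite side on $u_j=-1$;*
- *its chord on $u_j=0$ has length $k_j+1$.*

**Proof.** In any case $s\le1/2$, because $w\ge2/l$. By hypothesis the chord of $Q_j$ at height $y_j$ has an integer point $q$ in its relative interior. Let $\delta$ be the distance from $q$ to the nearer end of the chord.

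This end lies on an edge of $Q_j$ whose vertical extent is at most $w$. The triangle spanned by $q$ and that edge has area at most $\delta w/2$. So $\delta\ge s$ by (1).

The chord of $P_j$ lying over $q$ has length at most $k_j+1$. Lemma 1.3, applied to the chord lengths of $P_j$, gives
$$A_j\le\frac{\omega_j^2}{2\delta}(k_j+1)\le\frac{\omega_j^2}{2s}(k_j+1).$$
This proves the inequality when $\omega_j\le1+s$. When $\omega_j>1+s$, the inequality follows from Corollary 1.2, and it is strict if $s<1/2$.

Thus, for $s<1/2$, equality forces $\omega_j=1+s$ and $\delta=s$, and the chord over $q$ has length $k_j+1$. By Lemma 1.3 the chord length is then affine and vanishes at the end nearest to $q$. Hence $P_j$ is the triangle described. $\Box$

The estimates for a single slice are collected in the following table.

| Hypothesis | Upper bound for $A_j/(k_j+1)$ |
|---|---|
| $1<j<t$ | $\psi(w_0)$ |
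| $\omega_j\ge4/3$ | $8/3$ |
| $k_j\ge1$ or $\omega_j>1$ | $\Psi(w)$ |

The next lemma passes from slices to the volume.

**Lemma 2.3.** *Let $1\le\rho<w$ and $p\le p'$. Suppose that $y_p\le\rho$ and $w-y_{p'}\le\rho$. Then*
$$V\le\max\Bigl\{w,\ \frac{w^3}{3(w-\rho)^2}\Bigr\}\cdot\max_{p\le j\le p'}A_j .$$

**Proof.** If $\sigma_p\le0$, use (2) at $y_p$ on all of $[0,w]$. The extreme values $\sigma=0$ and $\sigma=-1/(w-y_p)$ give $wA_p$ and $w^3A_p/\bigl(3(w-y_p)^2\bigr)$, as required. The case $\sigma_{p'}\ge0$ is symmetric.

Otherwise $\sigma_j>0\ge\sigma_{j+1}$ for some $j$ with $p\le j<p'$. Put $\xi=y_jw/(w-1)$, so that $w-\xi=(w-y_{j+1})w/(w-1)$. Using (2) at $y_j$, with $0\le\sigma_j\le1/y_j$, we get
$$\int_0^\xi A\le\max\Bigl\{\xi,\frac{\xi^3}{3y_j^2}\Bigr\}A_j=\xi\max\Bigl\{1,\frac{w^2}{3(w-1)^2}\Bigr\}A_j .$$
The same estimate holds on $[\xi,w]$, with $w-\xi$ and $A_{j+1}$ in place of $\xi$ and $A_j$. Add the two and use $\rho\ge1$. $\Box$

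A narrow slice without integer points may have arbitrarily large area. It does, however, force a projection of $P$ to be small, so we now bound $V$ in terms of a projection.

Let $Q$ be the image of $P$ under a lattice projection $\pi$, and let $a$ be its area. For $x\in Q$, let $h(x)$ be the length of $P\cap\pi^{-1}(x)$, measured by a primitive integer vector of $\ker\pi$. Then $h$ is concave and $V=\int_Qh$. Over an interior point of $Q$, the open chord lies in the interior of $P$. Hence
$$h(q)\le k+1\quad\text{for every interior integer point }q\text{ of }Q.\tag{3}$$
Such a point $q$ exists because $k\ge1$.

**Lemma 2.4.** *We have $V\le\frac23\,lm\,a^2\,(k+1)$.*

**Proof.** For an edge $E$ of $Q$ and $x\in Q$, let $g_E(x)$ be the area of the triangle spanned by $E$ and $x$. This function is affine. We claim that
$$\int_Qg_E\le\frac{a^2}3 .\tag{4}$$

Let $H=\max_Qg_E$. Clearly $H\le a$. The image of the area measure under $g_E$ has a density $\chi$ which is concave on $[0,H]$ and zero beyond $H$. It satisfies $\chi(0)=2$ and $\int\chi=a$.

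The function $\chi_0(\tau)=2(1-\tau/a)$ on $[0,a]$ has the same value at $0$ and the same integral. By concavity, $\chi-\chi_0$ is nonnegative up to some point and nonpositive afterwards. Therefore $\int\tau\chi\le\int\tau\chi_0=a^2/3$, which is (4).

Now fix an interior integer point $q$ of $Q$. By (1) we have $g_E(q)\ge1/(2lm)$. So the inequality
$$\int_Qg\le\tfrac23\,lm\,a^2g(q)$$
holds for $g=g_E$. It then holds for every affine $g$ which is nonnegative on $Q$, since such a $g$ is a nonnegative combination of the $g_E$. Choose $g$ with $g\ge h$ and $g(q)=h(q)$, and apply (3). $\Box$

**Lemma 2.5.** *Suppose that $w>w_0$ and*
$$a\max\Bigl\{1,\ \frac{2w}{3(w-w_0)}\Bigr\}<C.$$
*Then $V<C(k+1)$.*

**Proof.** Put $a_0=D/(2lm)$, so that $\frac23lm\,a_0^2=C$. By Lemma 2.4 we may assume $a\ge a_0$. Put $T=\max h/(k+1)$. If $T\le1$, then $V\le a(k+1)<C(k+1)$, so we may also assume $T>1$.

For $0\le\tau\le T$ let
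$$K_\tau=\{x\in Q: h(x)\ge\tau(k+1)\}.$$
Then $K_0=Q$ and $V=(k+1)\int_0^T\operatorname{area}(K_\tau)\,d\tau$. Since $h$ is concave,
$$K_{\lambda\tau+(1-\lambda)\tau'}\supset\lambda K_\tau+(1-\lambda)K_{\tau'}\qquad(0\le\lambda\le1).$$
In the interior of $K_1$ we have $h>k+1$. By (3), $K_1$ has no interior integer point.

We use the following elementary estimate. Let $\varphi:[0,T]\to[0,1]$ be concave, with $\varphi(0)=1$ and $\varphi(1)<1$. Let $\Theta:[0,1]\to[0,1]$ be increasing. Then
$$\int_0^T\Theta(\varphi(\tau))\,d\tau\le\max\Bigl\{1,\ \frac1{1-\varphi(1)}\int_0^1\Theta\Bigr\}.\tag{5}$$
Indeed, a supporting line of $\varphi$ at $1$ has slope $-\beta$ with $\beta\ge1-\varphi(1)$. It takes the value $1$ at $\tau_0=1-(1-\varphi(1))/\beta$. So the integral is at most $\tau_0+\beta^{-1}\int_0^1\Theta$. This is affine in $\beta^{-1}$, and its values at $\beta^{-1}=0$ and $\beta^{-1}=1/(1-\varphi(1))$ give (5).

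*Case I. The lattice width of $K_1$ is at least $w_0$.* By Corollary 1.2, $\operatorname{area}(K_1)\le\psi(w_0)$. Put $\mu=\sqrt{\psi(w_0)/a}$ and $\mu_0=\sqrt{\psi(w_0)/a_0}$. Then
$$\mu^2\le\mu_0^2=1-\frac1{lm+m+1}.$$
The function $\varphi(\tau)=\sqrt{\operatorname{area}(K_\tau)/a}$ is concave by the Brunn–Minkowski theorem, and $\varphi(1)\le\mu$. With $\Theta(x)=x^2$, (5) gives
$$\frac V{k+1}\le a\max\Bigl\{1,\frac1{3(1-\mu)}\Bigr\}.$$
If $\mu\le2/3$, the right side is $a<C$. Otherwise it equals $\psi(w_0)/\bigl(3\mu^2(1-\mu)\bigr)$, which increases with $\mu$ on $[2/3,1)$. It is then at most
$$\frac{a_0}{3(1-\mu_0)}<\frac{2a_0}{3(1-\mu_0^2)}=\frac{2C}{l+1}<C.$$

*Case II. $K_1$ has width less than $w_0$ with respect to a nonzero integral form $u$.* Let $W\ge w$ be the width of $Q$ with respect to $u$, and let $W\varphi(\tau)$ be that of $K_\tau$. Then $\varphi$ is concave and $\varphi(1)<w_0/w$.

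A strip $\alpha\le u\le\alpha+xW$, with $0\le x\le1$, contains at most the fraction $\Theta(x)=1-(1-x)^2$ of the area of $Q$. To see this, shrink $Q$ by the factor $1-x$, once towards a point where $u$ is least and once towards a point where $u$ is greatest. The two copies lie in $Q$ and differ by a translation which raises $u$ by $xW$. The part of the first copy with $u<\alpha$ and the part of the second with $u>\alpha+xW$ lie outside the strip. Their total area is $(1-x)^2a$.

Hence $\operatorname{area}(K_\tau)\le a\,\Theta(\varphi(\tau))$. Since $\int_0^1\Theta=2/3$, (5) gives
$$\frac V{k+1}\le a\max\Bigl\{1,\frac{2w}{3(w-w_0)}\Bigr\}<C.\qquad\Box$$

**Corollary 2.6.** *Suppose that $w_0<w\le3w_0$ and that, for some $j$,*
$$\frac{w^3\,\omega_j}{3\,d_j\,(w-w_0)}<C.$$
*Then $V<C(k+1)$.*

**Proof.** By Lemma 1.3 the area of $Q_j$ is at most $w^2\omega_j/(2d_j)$. Since $w\le3w_0$, we have $2w/\bigl(3(w-w_0)\bigr)\ge1$. Apply Lemma 2.5 to $Q_j$. $\Box$

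## 3. Bounds of the volume

We argue according to the number $t$ of integral planes which meet the interior of $P$.

**Proposition 3.1.** *If $t=1$, then $V\le C(k+1)$. Equality implies*
$$d_1=\frac1l,\qquad w=w_0,\qquad V=\frac{w^3}{3d_1^2}A_1,\qquad A_1=\Psi(w)(k+1).$$

**Proof.** Here $k_1=k\ge1$. Put $x=1+d_1$. Then $w\le x$ and $w_0\le x\le2$. By Lemmas 1.3, 2.2 and 1.4(3),
$$V\le\frac{w^3}{3d_1^2}A_1\le\frac{w^3}{3d_1^2}\Psi(w)(k+1)\le\frac{x^3}{3(x-1)^2}\Psi(x)(k+1)\le C(k+1).$$
Equality in the last two steps means $w=x=w_0$. $\Box$

In all other cases the inequality will be strict. We first dispose of a few small cases which the general estimates do not reach.

**Proposition 3.2.** *If $l=2$ and $3\le w\le4$, then $V<C(k+1)$.*

**Proof.** Consider the slices with $d_j\ge1$. There is at least one. As $w$ and all the $y_j$ lie in $\frac12\mathbb Z$, the lowest has height at most $3/2$ and the highest has height at least $w-3/2$.

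Suppose one of them has $\omega_j<4/3$. Then
$$\frac{w^3\omega_j}{3d_j(w-w_0)}<\frac{4w^3}{9(w-3/2)}\le\frac{512}{45}<12\le C,$$
and Corollary 2.6 applies.

Otherwise all of them satisfy $A_j\le\frac83(k+1)$. For $3\le w\le4$ we have $w^3/\bigl(3(w-3/2)^2\bigr)\le4$. Lemma 2.3 with $\rho=3/2$ gives $V\le\frac{32}3(k+1)<C(k+1)$. $\Box$

**Proposition 3.3.** *If $t=2$, then $V<C(k+1)$.*

**Proof.** We have $d_1=\theta$, $d_2=\theta'$ and $w_0<w=1+\theta+\theta'\le3$. By Proposition 3.2 we may assume $w\le5/2$ when $l=2$.

*Case I. One of the slices has lattice width at most $1$.* By symmetry, say $\omega_1\le1$. Since $w-w_0\ge\theta'$,
$$\frac{w^3\omega_1}{3d_1(w-w_0)}\le\frac{(1+\theta+\theta')^3}{3\theta\theta'} .$$
The right side is convex in each variable separately, so its maximum on $[1/l,1]^2$ is attained at a corner. The values at the corners are
$$\frac{(l+2)^3}{3l},\qquad\frac{(2l+1)^3}{3l^2},\qquad9 .$$
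The first is the largest, because $l(l+2)^3-(2l+1)^3=(l-1)^3(l+1)$ and $(l+2)^3\ge27l$. As $2(l+2)<(l+1)^2$, it is less than $(l+1)^2(l+2)^2/(6l)\le C$. Corollary 2.6 applies.

*Case II. Both slices have lattice width greater than $1$.* By Lemma 2.2, and Lemma 2.3 with $\rho=1$,
$$V\le\max\Bigl\{w,\frac{w^3}{3(w-1)^2}\Bigr\}\Psi(w)(k+1).$$
The second term in the maximum is covered by Lemma 1.4(3), since $w_0<w\le l+1$.

For the first term, Lemma 1.4(2) requires $w^2\le\frac43\psi(w_0)^2=(l+1)^4/(3l^2)$. For $l=2$ this holds because $25/4<27/4$. For $l\ge3$ it holds because $9<256/27$. $\Box$

**Proposition 3.4.** *If $t=3$ or $t=4$, then $V<C(k+1)$.*

**Proof.** By Lemmas 2.1 and 1.4(1), it is enough to show that
$$V<\tfrac13(l+2)^2\max_{1<j<t}A_j .$$

Let $t=3$. If $l=2$, then $3\le w\le4$ and Proposition 3.2 applies. So assume $l\ge3$. We have $w_0\le d_2\le2$ and $w\le d_2+2$, and Lemma 1.3 gives
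$$V\le\frac{(d_2+2)^3}{3d_2^2}A_2 .$$
The function $(x+2)^3/x^2$ decreases on $(0,4]$. Its value at $d_2$ is therefore at most $125/6<25$ when $l=3$, and less than $27<36$ when $l\ge4$.

Let $t=4$, so that $w\le5$. Apply Lemma 2.3 to the second and third slices, with $\rho=1+\max(\theta,\theta')$. The number $x=w-\rho$ satisfies $2<x\le3$ and $w\le x+2$. Hence
$$\max\Bigl\{w,\frac{w^3}{3(w-\rho)^2}\Bigr\}\le\max\Bigl\{5,\frac{(x+2)^3}{3x^2}\Bigr\}<\frac{16}3\le\frac{(l+2)^2}3 .\qquad\Box$$

**Proposition 3.5.** *If $t\ge5$, then $V<C(k+1)$.*

**Proof.** By concavity we cannot have both $\sigma_2<0$ and $\sigma_{t-1}>0$. Replacing $\eta$ by $-\eta$ if necessary, we assume $\sigma_{t-1}\le0$.

Divide $[0,w]$ into the intervals
$$[0,\ y_2+\tfrac12],\qquad [y_j-\tfrac12,\ y_j+\tfrac12]\quad(3\le j\le t-2),\qquad [y_{t-1}-\tfrac12,\ w].$$
On these we use (2) at $y_2$, at $y_j$ and at $y_{t-1}$ respectively.

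On the first interval, $1<y_2\le2$ and $-1/3\le\sigma_2\le1/y_2$, since $w-y_2>3$. If $\sigma_2\ge0$, the integral of $A$ is at most
$$\max\Bigl\{y_2+\frac12,\ \frac{(y_2+1/2)^3}{3y_2^2}\Bigr\}A_2\le\frac52A_2 .$$
In any case it is at most $\gamma A_2$, where
$$\gamma=\int_{-2}^{1/2}\Bigl(1-\frac x3\Bigr)^2dx=\frac{875}{216}<4.06 .$$
By symmetry, and because $\sigma_{t-1}\le0$, the last interval contributes at most $\frac52A_{t-1}$.

For $3\le j\le t-2$ we have $|\sigma_j|\le1/d_j<1/2$. The corresponding interval contributes at most $(1+\sigma_j^2/12)A_j\le\frac{49}{48}A_j$. Lemma 2.1 now gives
$$\frac V{\psi(w_0)}\le\gamma(k_2+1)+\frac{49}{48}\sum_{j=3}^{t-2}(k_j+1)+\frac52(k_{t-1}+1).$$

Let $\nu$ be the number of indices $3\le j\le t-2$ with $k_j=0$. For such an index, Lemma 2.1 and Theorem 1.1(2) give $d_j\le1+2/\sqrt3<5/2$. So $\nu\le2$, and $\nu=0$ if $l=2$. For the remaining indices, $\frac{49}{48}(k_j+1)\le\gamma k_j$. Since $k+1\ge2$,
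$$\frac V{\psi(w_0)}\le\gamma(k+1)+\frac52+\frac{49}{48}\nu\le\Bigl(\gamma+\frac54+\frac{49}{96}\nu\Bigr)(k+1).$$
The last coefficient is less than $5.31<16/3$ when $l=2$, and less than $6.34<25/3$ when $l\ge3$. We conclude by Lemma 1.4(1). $\Box$

Propositions 3.1, 3.3, 3.4 and 3.5 prove the inequality of Theorem 0.1.

## 4. Polytopes of maximal volume

**Proposition 4.1.** *If $V=C(k+1)$, then the pair $(P,\Lambda)$ of Theorem 0.1 is equivalent to $(S_k,\ l\mathbb Z\times m\mathbb Z\times n\mathbb Z)$.*

**Proof.** By Section 3 we have $t=1$, and the equalities of Proposition 3.1 hold. We may assume $y_1=1/l$. Since $l\ge2$, we have $y_1<w/2$, and Lemma 1.3 shows that $A(y)$ is proportional to $y^2$.

Let $v$ be a vertex of $P$ of height $0$. The pyramid with apex $v$ over the face of height $w$ lies in $P$ and has volume $wA(w)/3=V$. It is therefore equal to $P$.

The second part of Lemma 2.2 applies with $s=1/(m(l+1))\le1/3$. So we can choose integral affine coordinates $X,Y,Z$ with the following properties:

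- $P_1$ lies in the plane $X=0$, and $X(v)=1/l$;
- $P_1$ is a triangle with a vertex on $Y=s$ and the opposite side on $Y=-1$;
- the chord of $P$ on the line $X=Y=0$ has length $k+1$.

Since $lv\in\mathbb Z^3$, we may add integer multiples of $X$ to $Y$ and $Z$ so that $v=(1/l,0,0)$. The base of the pyramid is the image of $P_1$ under the dilation with centre $v$ and ratio $l+1$. Thus $P$ is a tetrahedron with vertices
$$v,\qquad v'=\Bigl(-1,\frac1m,\zeta\Bigr),\qquad(-1,-l-1,\zeta_1),\qquad(-1,-l-1,\zeta_2),$$
where $\zeta_1<\zeta_2$.

We next determine $M$. Let $M'=M\cap\{X=0\}$. As $X(M)=\frac1l\mathbb Z$, we have $M=\mathbb Zv\oplus M'$, and hence $M/\mathbb Z^3\cong\mathbb Z/l\oplus M'/\mathbb Z^2$. By cancellation for finite abelian groups, $M'/\mathbb Z^2\cong\mathbb Z/m\oplus\mathbb Z/n$.

The point $v'+lv=(0,1/m,\zeta)$ lies in $M'$, so $m\zeta\in\mathbb Z$. Replacing $Z$ by $Z-m\zeta Y$, we get $\zeta=0$. The same splitting argument, applied to $M'$, now shows that
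$$M=\tfrac1l\mathbb Z\times\tfrac1m\mathbb Z\times\tfrac1n\mathbb Z .$$

Consider the affine function $g=1-lX-m(l+1)Y$. It vanishes at $v$ and $v'$, equals $1$ on the line $X=Y=0$, and equals $D$ at the other two vertices. So the chord of $P$ on $X=Y=0$ is the interval $[\zeta_1/D,\ \zeta_2/D]$.

This chord has length $k+1$ and at most $k$ integers in its interior. Hence $i=\zeta_1/D$ is an integer. Since $g$ takes integer values on $M$, the map
$$(X,Y,Z)\longmapsto(X+1,\ Y-lX+1,\ Z-ig)$$
preserves both $\mathbb Z^3$ and $M$. It carries $P$ to
$$\operatorname{conv}\Bigl(0,\ \frac{l+1}l\,e_1,\ \frac{lm+m+1}m\,e_2,\ (k+1)D\,e_3\Bigr).$$
Multiplying the three coordinates by $l$, $m$ and $n$ turns this tetrahedron into $S_k$, the lattice $M$ into $\mathbb Z^3$, and $\mathbb Z^3$ into $l\mathbb Z\times m\mathbb Z\times n\mathbb Z$. $\Box$

Together with Example 5.1 below, this completes the proof of Theorem 0.1. Theorem 0.2 is the case $l=m=n$.

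**Proof of Theorem 0.3.** Let $\Lambda$ have type $(l,m,n)$, so that $N=lmn$. We have
$$(lm+1)(lm+2)-D=(m-1)(l^2m+l-1)\ge0,\qquad\frac{N+1}{lm+1}\ge\frac{n+1}2\ge\sqrt n .$$
Hence $nD^2\le(N+1)^2(N+2)^2$, with equality exactly when $m=n=1$. By the Smith normal form, an element of $GL_3(\mathbb Z)$ carries $\Lambda$ to $l\mathbb Z\times m\mathbb Z\times n\mathbb Z$. So the bound of Theorem 0.1 is attained for $\Lambda$ itself, and the theorem follows. $\Box$

**Corollary 4.2.** *Let $l\ge2$, and let $F$ be a toric Fano threefold all of whose log discrepancies are at least $1/l$. Let $P$ be the convex hull of the primitive generators of the rays of its fan. Then*
$$\operatorname{Vol}(P)\le2l\,(l+1)^2(l^2+l+1)^2 .$$

**Proof.** The toric divisor given by a primitive vector $x$ has log discrepancy $\min\{\lambda>0:x\in\lambda P\}$. So the origin is the only point of $l\mathbb Z^3$ in the interior of $P$. Apply Theorem 0.2 with $k=1$. $\Box$

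## 5. Examples

We return to the original coordinates, in which the vertices lie in $\mathbb Z^3$.

**Example 5.1.** *Tetrahedra with $\operatorname{Vol}(P)=nD^2(k+1)$.*

The tetrahedron $S_k$ has normalized volume $(l+1)(lm+m+1)\cdot(k+1)nD=nD^2(k+1)$. A point $(lx_1,mx_2,nx_3)$ of the sublattice lies in its interior if and only if the integers $x_i$ are positive and
$$\frac{l\,x_1}{l+1}+\frac{m\,x_2}{lm+m+1}+\frac{x_3}{(k+1)D}<1 .$$
This forces $x_1=1$ and then $x_2=1$. Since
$$1-\frac l{l+1}-\frac m{lm+m+1}=\frac1D,$$
the remaining condition is $1\le x_3\le k$. So there are exactly $k$ such points.

**Example 5.2.** *Sublattices of the same index with different maxima.*

For index $8$ there are three types. Theorem 0.1 gives the following values.

| Type | Edges of $S_k$ along the axes | Maximal normalized volume |
|---|---|---|
| $(2,2,2)$ | $3,\ 7,\ 42(k+1)$ | $882(k+1)$ |
| $(4,2,1)$ | $5,\ 11,\ 55(k+1)$ | $3025(k+1)$ |
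| $(8,1,1)$ | $9,\ 10,\ 90(k+1)$ | $8100(k+1)$ |

**Example 5.3.** *Polytopes of unbounded volume with $k=0$.*

The box $[0,l]\times[0,r]\times[0,r]$ has no point of $l\mathbb Z\times m\mathbb Z\times n\mathbb Z$ in its interior, for any positive integer $r$. So the hypothesis $k\ge1$ cannot be dropped, even when $P$ has interior points in $\mathbb Z^3$.

## References

[1] G. Averkov, J. Krümpelmann and B. Nill, *Lattice simplices with a fixed positive number of interior lattice points: a nearly optimal volume bound*, Int. Math. Res. Not. (2020); arXiv:1710.08646.

[2] G. Averkov and C. Wagner, *Inequalities for the lattice width of lattice-free convex sets in the plane*, Beitr. Algebra Geom. 53 (2012), 1–23.

[3] G. Balletti and A. M. Kasprzyk, *Three-dimensional lattice polytopes with two interior lattice points*, arXiv:1612.08918.

[4] M. Bohnert, *Area bounds for planar convex bodies containing a fixed number of interior integral points*, arXiv:2305.11485.

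[5] D. Hensley, *Lattice vertex polytopes with interior lattice points*, Pacific J. Math. 105 (1983), 183–191.

[6] C. A. J. Hurkens, *Blowing up convex sets in the plane*, Linear Algebra Appl. 134 (1990), 121–128.

[7] A. M. Kasprzyk, *Canonical toric Fano threefolds*, Canad. J. Math. 62 (2010), 1293–1309.

[8] J. C. Lagarias and G. M. Ziegler, *Bounds for lattice polytopes containing a fixed number of interior points in a sublattice*, Canad. J. Math. 43 (1991), 1022–1035.

[9] F. Liu, J. Tang, S. Tao and Z. Zhang, *The Zaks–Perles–Wills volume conjecture I: three-dimensional lattice polytopes*, arXiv:2611.22337.

[10] O. Pikhurko, *Lattice points in lattice polytopes*, Mathematika 48 (2001), 15–24.

[11] P. R. Scott, *On convex lattice polygons*, Bull. Austral. Math. Soc. 15 (1976), 395–399.

[12] J. Zaks, M. A. Perles and J. M. Wills, *On lattice polytopes having interior lattice points*, Elem. Math. 37 (1982), 44–46.
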